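\documentclass[12pt]{article}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}

\newcommand{\pl}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mult}{mult}

\title{Fixed points and essential dimension of twisted varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a fixed point criterion for incompressibility which applies in every
dimension and needs no homogeneity. We compute the essential $p$-dimension of
the generic Weil transfer of any projective homogeneous variety, and the way
its Tate motives are grouped into indecomposable summands. We also construct
Hermitian quadrics over a division algebra which have a zero-cycle of degree
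one and are incompressible up to a bounded codimension.
\end{abstract}

The {\em essential dimension} $\dim_{es}X$ of a smooth projective variety $X$,
now usually called its {\em canonical dimension}, is the least dimension of
the image of a rational map $X\dashrightarrow X$. If it equals $\dim X$, then
$X$ is {\em incompressible}. N.~Semenov and K.~Zainoulline \cite{SZ} computed
this invariant for Hermitian quadrics. They also observed that the anisotropic
ones of dimension $2^r-1$ are incompressible because of a characteristic
number.

Most lower bounds come from two sources (see \cite{Ka10}). The Rost degree
formula \cite{Me03} applies to any variety, but needs a suitable Chern number.
Motives and $K$-theory need no such number, but require some knowledge of the
rational cycles on $X\times X$. This has been obtained family by family: for
quadrics \cite{KM03}, for generic unitary Grassmannians \cite{Ka12}, and for
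Weil transfers of generalized Severi-Brauer varieties \cite{KR,Ka15}.

In this paper we deduce incompressibility from the fixed locus of a
$\mu_p$-action, which may have any codimension (Theorem~(A)). The same method
shows that a generic Weil transfer of degree $p^k$ multiplies the essential
$p$-dimension of {\em every} projective homogeneous variety by $p^k$
(Theorem~(B)), and it describes the effect on motives (Theorem~(C)). Finally,
we return to Hermitian spaces. Over a division algebra we find Hermitian
quadrics of arbitrarily large dimension $d$ whose essential $p$-dimensions all
vanish, while their essential dimension is at least $d-54$ (Theorem~(D)). So
the formula of \cite{SZ}, which holds at the prime $2$ and integrally at once,
has no counterpart for division algebras of odd degree.

These results have two limitations. The twists in Theorems (A)--(C) are
generic, so Theorem~(B) does not contain the results of \cite{KR,Ka15}, which
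allow other field extensions. Theorem~(D) is a lower bound, and we do not
determine the exact value.

The use of fixed points has several precedents. Going down along fixed points
is due to Z.~Reichstein, B.~Youssin, J.~Koll\'ar and E.~Szab\'o \cite{RY}.
M.~Rost derived his degree formula from the cyclic action on $X^p$, and
O.~Haution developed the relation between degrees, fixed loci and Chern
numbers \cite{Ha18,Ha26}. In topology, degrees and fixed sets were compared by
W.~Browder \cite{Bd}. Here we localize {\em correspondences} and keep track of
both of their multiplicities.

Let $p$ be a prime and let $F$ be a field of characteristic not $p$. Varieties
are integral. We write $\Ch$ for Chow groups modulo $p$, and a bar for the
extension of scalars to an algebraic closure. Let $X$ be a smooth projective
variety. The {\em multiplicity} of a correspondence
$\alpha\in\Ch_{\dim X}(X\times X)$ is defined by
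$pr_{1*}\alpha=\mult(\alpha)[X]$. The {\em essential $p$-dimension}
$\dim_{es,p}X$ is the least dimension of a closed subset $Y\subset X$ such
that $X\times Y$ supports a correspondence of non-zero multiplicity. Taking
graphs of rational maps we get
$$
\dim_{es,p}X\le\dim_{es}X\le\dim X.
$$
We call $X$ {\em balanced} (at $p$) if $\mult(\alpha)=\mult(\alpha^t)$ for
every $\alpha$, where $\alpha^t$ is the transpose. In this case both
inequalities are equalities, since $\mult(\alpha^t)=0$ whenever $\alpha$ is
supported on $X\times Y$ with $Y\ne X$. In particular, a balanced variety is
incompressible.

Let $t$ be a variable and let $L=F(t^{1/p})$. We study two constructions of
smooth projective varieties over $F(t)$:
\begin{itemize}
\item the {\em generic twist} $Z^\sharp=(Z\times\Spec L)/\mu_p$ of a smooth
projective $F$-variety $Z$ with an action of $G=\mu_p$;
\item the {\em generic Weil transfer} $R(X)=R_{L/F(t)}(X_L)$ of a
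geometrically integral smooth projective $F$-variety $X$.
\end{itemize}
If $F$ contains a primitive $p$-th root of unity, then $G\simeq\zz/p$ and
$R(X)=(X^p)^\sharp$, where $G$ permutes the factors cyclically.

We use the equivariant Chow groups $\Ch_G$ of \cite{EG}. Since $\Spec L$ is
the generic point of the standard representation $\mathbb{A}^1$ of $G$,
homotopy invariance and restriction to open subsets give a surjection
\begin{equation}\label{surj}
\Ch_G(Z)=\Ch_G(Z\times\mathbb{A}^1)\twoheadrightarrow\Ch(Z^\sharp).
\end{equation}
It commutes with push-forwards, and after extending scalars to $L$ it becomes
the map forgetting the action. For a trivial action on $X$ we have
$\Ch_G(X)=\Ch(X)[u]$ with $\deg u=1$. Our main tool is the following form of
the localization theorem (cf. \cite{EG2}):

\begin{quote}
Let $i\colon Z^G\hookrightarrow Z$ be the fixed locus, which is smooth, and
let $e$ be the equivariant top Chern class of its normal bundle. After
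inverting $u$ the class $e$ is invertible, $i^*$ is an isomorphism, and
$\alpha=i_*(i^*\alpha/e)$ for all $\alpha\in\Ch_G(Z)$.
\end{quote}

Indeed, the normal weights are non-zero. Hence on a component of codimension
$r$ we have $e=cu^r+(\text{nilpotent terms})$ with $c\in(\zz/p)^\times$. The
action on $Z\setminus Z^G$ is free, so $u$ is nilpotent there and $i_*$ becomes
surjective. It remains to use that $i^*i_*$ is the multiplication by $e$.

\paragraph{1. Incompressibility}
The following criterion involves a single component of the fixed locus and
puts no condition on its normal bundle.

\begin{thm}[A]
Let $\mu_p$ act on a smooth projective variety $Z$, and let $X$ be a connected
component of the fixed locus. Assume that over $F(X)$ all closed points of the
other components have degree divisible by $p$. If $X$ is balanced, then
$Z^\sharp$ is balanced, and hence incompressible.
\end{thm}

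\begin{proof}
Let $n=\dim Z$ and $d=\dim X$. By \eqref{surj} a correspondence on $Z^\sharp$
lifts to a class $\alpha\in\Ch^n_G(Z\times Z)$. Its two multiplicities are
$$
m=pr_{1*}\alpha\quad\text{and}\quad m'=pr_{2*}\alpha
\quad\text{in }\Ch_G^0(Z)=\zz/p.
$$
We construct a correspondence on $X$ with the same two multiplicities.

Let $X=X_1,X_2,\ldots$ be the components of $Z^G$ and let $e_j$ be the
restriction of $e$ to $X_j$. Let $\eta$ be the generic point of $X$. We
restrict the equality $m=pr_{1*}\alpha$ to $\eta$ and apply the localization
theorem to $\eta\times Z$. This gives
\begin{equation}\label{sum}
m=\sum_j\deg\big(\alpha|_{\eta\times X_j}/e_j\big)
\quad\text{in }(\zz/p)[u^{\pm1}],
\end{equation}
where $\deg$ is the push-forward to $\eta$, applied to each coefficient. By
the assumption, the terms with $j>1$ vanish.

Let $cu^{n-d}$ be the leading term of $e_1$ and put
$\varepsilon=cu^{n-d}/e_1$. This class is homogeneous of degree $0$, and
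$\varepsilon|_\eta=1$. The class
$$
b=\frac{\alpha|_{X\times X}\cdot(\varepsilon\times\varepsilon)}{cu^{n-d}}
\in\Ch(X\times X)[u^{\pm1}]
$$
is homogeneous of degree $d$, so $b=\sum_ib_iu^{d-i}$ with
$b_i\in\Ch^i(X\times X)$. Its restriction to $\eta\times X$ is
$\alpha|_{\eta\times X}/e_1$. Only the zero-cycle $b_d|_{\eta\times X}$
contributes to the degree, so \eqref{sum} says that $m=\mult(b_d)$.

Replacing $\alpha$ by $\alpha^t$ replaces $b$ by $b^t$. Therefore
$m'=\mult(b_d^t)$. As $X$ is balanced, $m=m'$.
\end{proof}

The spectrum of a finite separable field extension $E/F$ is balanced, because
a point of $\Spec(E\otimes_FE)$ has the same degree over both factors. Thus
{\em $Z^\sharp$ is incompressible whenever the geometric fixed points of $Z$
form one Galois orbit}.

For example, let $p=2$ and let $F$ be a Hilbertian field of characteristic
$0$. Let $Z\subset\pl^n\times\pl^n$ be the common zero locus of $n$ general
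symmetric bilinear forms, with the involution exchanging the factors. It is a
smooth rational Fano variety of dimension $n$. The fixed locus is an
intersection of $n$ quadrics in $\pl^n$, and we can choose the forms so that
it is a single closed point. Then $Z^\sharp$, which is an intersection of $n$
Hermitian quadrics, is incompressible. Here $n\ge1$ is arbitrary.

\paragraph{2. Essential dimension}
In this section and the next one $F$ contains a primitive $p$-th root of
unity, and motives have coefficients in $\zz/p$.

Let $X$ be a projective homogeneous variety under a semisimple group. The
kernel of $\End M(X)\to\End M(\bar X)$ consists of nilpotent elements
\cite{CGM}, and the Krull-Schmidt theorem holds for $M(X)$ \cite{CM06}. Up to
isomorphism there is a unique indecomposable summand $U(X)$ defined by a
projector of multiplicity $1$. We use the following result of N.~Karpenko
\cite[Thm.5.1]{Ka10}:

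\begin{quote}
The number $\dim_{es,p}X$ is the largest $c$ such that the Tate motive
$\zz/p\{c\}$ is a summand of $U(X)$ over $\bar F$.
\end{quote}

\begin{thm}[B]
Let $X$ be a geometrically integral smooth projective variety. Then $R(X)$ is
balanced if and only if $X$ is balanced. If $X$ is projective homogeneous,
then
$$
\dim_{es,p}R(X)=p\cdot\dim_{es,p}X.
$$
\end{thm}

The second statement rests on the fact that a cycle on a generic Weil transfer
has a numerical $p$-th root defined over $F$.

\begin{lem}
Let $W$ be a geometrically integral smooth projective $F$-variety. For every
$\alpha\in\Ch^{pc}_G(W^p)$ there is $\beta\in\Ch^c(W)$ such that
\begin{equation}\label{root}
\deg(\bar\alpha\cdot\zeta^{\times p})=\deg(\bar\beta\cdot\zeta)
\quad\text{for all }\zeta\in\Ch_c(\bar W).
\end{equation}
\end{lem}

\begin{proof}
We invert $u$. By the localization theorem the pull-back $\Delta^*$ to the
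diagonal identifies $\Ch_G(W^p)[u^{-1}]$ with $\Ch(W)[u^{\pm1}]$.

For a cycle $x$ of codimension $j$ on $W$, let $P(x)$ be the equivariant class
of the invariant cycle $x^{\times p}$. In the construction of P.~Brosnan
\cite{Br}, $\Delta^*P(x)$ is the total Steenrod operation of $x$, written in
homogeneous form. So it depends only on the class of $x$ in $\Ch^j(W)$, it is
multiplicative in $x$, and
\begin{equation}\label{lead}
\Delta^*P(x)=\pm\, x\,u^{(p-1)j}+
(\text{terms with coefficients in }\Ch^{>j}(W)).
\end{equation}
Using \eqref{lead} we remove the coefficients of $\Delta^*\alpha$ one after
another, in increasing order of codimension. We obtain
$$
\alpha=\sum_ju^{p(c-j)}P(\beta_j),\qquad\beta_j\in\Ch^j(W).
$$

Now extend scalars to $\bar F$, multiply by $P(\zeta)$ and push forward to the
point. The left hand side gives $\deg(\bar\alpha\cdot\zeta^{\times p})$. On
the right we have $P(\bar\beta_j)P(\zeta)=P(\bar\beta_j\cdot\zeta)$, where
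$\bar\beta_j\cdot\zeta$ has dimension $c-j$. For $j>c$ this class is zero. For
$j<c$ it is given by an invariant cycle of positive dimension, whose
push-forward is zero. For $j=c$ the push-forward is
$\deg(\bar\beta_c\cdot\zeta)^p=\deg(\bar\beta_c\cdot\zeta)$. So we can take
$\beta=\beta_c$.
\end{proof}

\begin{proof}[Proof of (B)]
The fixed locus of $X^p$ is the diagonal. So if $X$ is balanced, then $R(X)$
is balanced by Theorem~(A). Conversely, a cycle $\beta$ of dimension $\dim X$
on $X\times X$ gives the correspondence $(\beta^{\times p})^\sharp$ on $R(X)$,
which has the same two multiplicities modulo $p$. This proves the first
statement. If $\beta$ is supported on $X\times Y$, then $\beta^{\times p}$ is
supported on $X^p\times Y^p$. Hence $\dim_{es,p}R(X)\le pc$, where
$c=\dim_{es,p}X$.

Assume that $X$ is projective homogeneous. Take a correspondence of non-zero
multiplicity on $R(X)$ supported on $R(X)\times Y$, and lift it by
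\eqref{surj} to an equivariant class $\alpha$. The Lemma, applied to
$W=X\times X$, gives a correspondence $\beta$ on $X$ with
\begin{equation}\label{pair}
\deg\big(\bar\alpha_*(y^{\times p})\cdot z^{\times p}\big)=
\deg\big(\bar\beta_*(y)\cdot z\big)
\end{equation}
for all $y,z\in\Ch(\bar X)$ of complementary dimensions. Taking for $y$ a
point and for $z$ the class of $\bar X$, we see that $\mult(\beta)\ne0$.

The ring $\End M(\bar X)$ is finite, so a power of $\bar\beta$ is an
idempotent, necessarily of multiplicity $1$. By nilpotence it lifts to a
projector over $F$, and the resulting summand contains $U(X)$. By Karpenko's
theorem $\bar\beta$ acts non-trivially on $\Ch_c(\bar X)$. The intersection
pairing on $\bar X$ is perfect, so \eqref{pair} is non-zero for some
$y\in\Ch_c(\bar X)$ and some $z$. Thus $\bar\alpha_*(y^{\times p})$ is a
numerically non-trivial class of dimension $pc$. Over an algebraic closure of
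$F(t)$ it is supported on $Y$. Therefore $\dim Y\ge pc$.
\end{proof}

The variety $R(X)$ is projective homogeneous whenever $X$ is, so the theorem
can be iterated. The Weil transfer $R_k(X)$ along the extension
$F(t_1^{1/p},\ldots,t_k^{1/p})/F(t_1,\ldots,t_k)$ has essential $p$-dimension
$p^k\dim_{es,p}X$. Rational maps can be transferred as well. Hence
$\dim_{es}R_k(X)=p^k\dim_{es}X$ as soon as $\dim_{es}X=\dim_{es,p}X$.

For $p=2$ this applies to an anisotropic Hermitian quadric $V(h)$. If $i(q)$
is the first Witt index of the underlying quadratic form, then \cite{SZ} gives
$$
\dim_{es}R_k(V(h))=2^k\big(\dim V(h)-i(q)+2\big).
$$

\paragraph{3. Chow motives}
Let $X$ be projective homogeneous and let $H=\Ch(\bar X)$. The geometric Chow
group of $R(X)$ is $H^{\otimes p}$. The absolute Galois group of $\bar F(t)$
acts on it through $G$ by permuting the factors. Over $\bar F(t)$ the Bruhat
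decomposition writes $M(R(X))$ as a sum of Tate motives and of shifts of the
indecomposable motive of $\Spec\bar F(t^{1/p})$. By the Krull-Schmidt theorem
the same holds for each summand of $M(R(X))$.

For a summand $N$ of $M(X)$ or of $M(R(X))$ put $T_N(s)=\sum_ia_is^i$, where
$a_i$ is the number of copies of $\zz/p\{i\}$ in $N$ over $\bar F(t)$.

\begin{thm}[C]
Let $M(X)\simeq N_1\oplus\cdots\oplus N_l$ with all $N_i$ indecomposable. Then
$$
M(R(X))\simeq N_1'\oplus\cdots\oplus N_l'\oplus N_0,
$$
where $N_i'$ is indecomposable, $T_{N_i'}(s)=T_{N_i}(s^p)$, and $T_{N_0}=0$.
\end{thm}

\begin{proof}
The map $y\mapsto y^{\otimes p}$ identifies $H$ with the Tate cohomology group
$\widehat H^0(G,H^{\otimes p})$ and multiplies degrees by $p$. An endomorphism
of $M(R(X))$ acts on $H^{\otimes p}$ commuting with $G$, so it acts on $H$. We
get a ring homomorphism
$$
\rho\colon\End M(R(X))\to\End(H).
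$$

Let $A$ be the image of $\End M(X)$ in $\End(H)$. A norm pairs trivially
modulo $p$ with any invariant class. Hence \eqref{pair}, which holds for all
correspondences, says that $\rho(\alpha)=\bar\beta_*$. So the image of $\rho$
lies in $A$. It is all of $A$, since
$\rho((\beta^{\times p})^\sharp)=\bar\beta_*$.

Choose a complete system of primitive orthogonal idempotents $\pi_j$ in
$\End M(R(X))$. By nilpotence they stay primitive in the image of this ring in
$\End(H^{\otimes p})$, which is finite. A surjection of finite rings sends a
primitive idempotent to a primitive idempotent or to zero. So the non-zero
$\rho(\pi_j)$ form a complete system of primitive orthogonal idempotents of
$A$. The projectors of $N_1,\ldots,N_l$ give another such system, and the two
are conjugate up to order.

Finally, let $N$ be the summand defined by $\pi_j$. Its Tate summands over
$\bar F(t)$ give trivial $G$-submodules of $\pi_jH^{\otimes p}$, and its other
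summands give free ones. So $T_N$ is the Poincar\'e polynomial of
$\widehat H^0(G,\pi_jH^{\otimes p})=\rho(\pi_j)H$, with degrees multiplied by
$p$. We take for $N_0$ the sum of the summands with $\rho(\pi_j)=0$.
\end{proof}

\paragraph{4. Hermitian spaces over division algebras}
Let $k$ be a totally imaginary number field and let $K/k$ be a quadratic field
extension. Let $B$ be a central division $K$-algebra of degree $3$ with a
unitary $K/k$-involution $\tau$. For instance, $B$ may have invariants
$\pm1/3$ at the two places over a split place of $k$, and $0$ elsewhere.

Let $h$ be a non-degenerate Hermitian form of rank $n$ over
$(B,\tau)\otimes_kF$. Its {\em Hermitian quadric} $V(h)$ is the $F$-variety of
totally isotropic submodules of rank $1$, that is, of reduced dimension $3$.
It is a twisted form of the variety of flags of dimensions $(3,3n-3)$ in a
space of dimension $3n$. Hence $\dim V(h)=18n-27$.

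R.~Parimala \cite{Pa} discovered that a variety of this kind can have a
zero-cycle of degree one and no rational point. The zero-cycle below is
obtained by her idea of adding up Witt indices over a splitting field of $B$.

\begin{thm}[D]
For every $n\ge5$ there are a purely transcendental extension $F/k$ and a
Hermitian form $h$ of rank $n$ over $(B,\tau)\otimes_kF$ such that $V(h)$ has
a zero-cycle of degree one and
$$
\dim_{es}V(h)\ge\dim V(h)-54.
$$
In particular, $\dim_{es,p}V(h)=0$ for all primes $p$.
\end{thm}

We first need the case of a split algebra. Let $K'/k'$ be any quadratic
extension of fields of characteristic $0$. For a $K'/k'$-Hermitian form $g$,
let $U_j(g)$ be the variety of its totally isotropic subspaces of dimension
$j$. The next statement is a variant of a result of Karpenko \cite{Ka12}; we
deduce it from Theorem~(A).

\begin{lem}
Let $g$ be the generic $K'/k'$-Hermitian form of rank $N\ge6$, given by the
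generic Hermitian matrix. Then $U_3(g)$ is balanced at $2$.
\end{lem}

\begin{proof}
A correspondence on the generic fibre of the universal family extends to the
whole family, and its pull-back to any fibre has the same multiplicities. So
it is enough to find one form of rank $N$, over some extension of $k'$, for
which $U_3$ is balanced.

Let $d_1,d_2,d_3$ be variables. Put $g_i=\langle1,-d_i\rangle$ and
$C_i=U_1(g_i)$. Each conic $C_i$ is anisotropic over the function field of the
product of the other two. An anisotropic conic $C$ is balanced, since a
divisor of bidegree $(a,b)$ on $C\times C$ meets the diagonal in a zero-cycle
of degree $a+b$. It follows that $C_1\times C_2\times C_3$ is balanced
(cf. \cite{Ka16}). Indeed, given a correspondence on this product, let $m_i$
be the degree of its projection to the product of the second copies of $C_j$
for $j\le i$ and the first copies for $j>i$. Then $m_{i-1}$ and $m_i$ are the
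two multiplicities of one correspondence on $C_i$ over the function field of
the other two conics. Hence $m_0=m_3$.

Now let $\mu_2$ act on an orthogonal sum $g'\perp g''$ by the sign on $g''$.
The generic twist of $U_j(g'\perp g'')$ is $U_j(g'\perp tg'')$. A geometric
point of $U_j$ is a pair of mutually orthogonal $j$-dimensional subspaces, one
in a vector space and one in its dual. At a fixed point, let $(a,a')$ be the
dimensions of their $(-1)$-eigenspaces. The conjugation of $K'/k'$ exchanges
$a$ and $a'$. So the fixed components with $a\ne a'$ map to $\Spec K'$, and
over any field not containing $K'$ their closed points have even degree. The
locus $a=a'$ is
\begin{itemize}
\item $U_{j-1}(g')\times U_1(g'')$, if $g'$ has rank $2j-2$ and $g''$ has
rank $2$;
\item $U_j(g')$, if $g'$ has rank at least $2j$ and $g''$ has rank $1$.
\end{itemize}
In both cases it is geometrically integral. So it satisfies the assumption of
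Theorem~(A) on the other components, and this remains true after multiplying
by a conic with trivial action.

The first case shows that $U_2(g_1\perp s_1g_2)\times C_3$ is balanced, and
then that $U_3(g_1\perp s_1g_2\perp s_2g_3)$ is balanced, where $s_1,s_2$ are
new variables. The second case lets us add $N-6$ further variables as diagonal
entries.
\end{proof}

\begin{proof}[Proof of (D)]
Let $h_1$ be the generic Hermitian form of rank $n-3$ over $(B,\tau)$. It is
defined over the function field $F_1$ of the $k$-space of Hermitian matrices.
Put
$$
F=F_1(t_1,t_2,t_3),\qquad h=h_1\perp\langle t_1,t_2,t_3\rangle.
$$

Over $FK$ the variety $V(h)$ is a variety of flags of submodules of ranks $1$
and $n-1$, so it has a point. A $\tau$-symmetric element of $B\setminus k$
generates a cubic extension $k'/k$, and $K'=Kk'$ splits $B$. Over $k'$ the
form $\langle1\rangle$ corresponds under Morita equivalence to a
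$K'/k'$-Hermitian form of rank $3$. This form is isotropic, as its underlying
quadratic form has dimension $6$ and $k'$ is a totally imaginary number field.
Each of the three summands $\langle t_i\rangle$ therefore contributes an
isotropic line over $Fk'$, and these lines span a point of $V(h)$. So $V(h)$
has points over extensions of degrees $2$ and $3$, and hence a zero-cycle of
degree one.

Over $F_1k'$ the variety $V(h_1)$ becomes $U_3(g)$, with $g$ generic of rank
$3(n-3)\ge6$. By the Lemma it is balanced over $F_1k'$, and hence over $F_1$.
Thus
$$
\dim_{es}V(h_1)=\dim V(h_1)=\dim V(h)-54.
$$
It remains to prove that $c=\dim_{es}V(h)$ is at least $\dim_{es}V(h_1)$.

Let $E=F_1(V(h_1))$. The field $EK$ is purely transcendental over $K$, so
$B\otimes_kE$ is a division algebra. Choose a rational map from $V(h)$ to a
closed subvariety $Y\subset V(h)$ of dimension $c$. The variety $V(h)$ has a
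point over $E(t_1,t_2,t_3)$, so by the Lang-Nishimura lemma $Y$ has one too.
The residue field of this point is a field
$$
F\subset E_1\subset E(t_1,t_2,t_3)
$$
of transcendence degree at most $c$ over $F$, over which $h$ is isotropic.

Let $v$ be the restriction to $E_1$ of the monomial valuation of
$E(t_1,t_2,t_3)$ with values in the lexicographically ordered group $\zz^3$.
Its residue field $E_0$ lies between $F_1$ and $E$. The residue field of $F$
is $F_1$, so $E_0$ has transcendence degree at most $c$ over $F_1$. Since
$B\otimes_kE_0$ is a division algebra, the minimum of $v$ on the coordinates
in a $k$-basis of $B$ is a valuation on $B\otimes_kE_1$.

Suppose that $h_1$ is anisotropic over $E_0$. Then $v(h_1(x,x))\in2\zz^3$ for
every non-zero vector $x$ over $E_1$. Also
$v(t_i\tau(y)y)\in v(t_i)+2\zz^3$ for every non-zero $y\in B\otimes_kE_1$.
These four cosets are distinct, so $h$ is anisotropic over $E_1$, which is a
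contradiction.

Therefore $V(h_1)$ has a point over the subfield $E_0$ of its own function
field. This point is a rational map $V(h_1)\dashrightarrow V(h_1)$ whose image
has dimension at most $c$, as required.
\end{proof}

\end{document}
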